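\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}
\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}

\title{\bf Global Heat Kernel Estimates for Brownian Motion with Singular Drift on Spaces with Varying Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lou proved short-time heat kernel bounds for Brownian motion with a scalar, subcritically integrable drift on a plane with a pole. We obtain two-sided bounds for \emph{all} times, on any finite number of Euclidean pieces of arbitrary dimensions. The drift may be a vector-valued Kato measure, and on a pole it may be a distribution. The all-time bounds require a scale-invariant condition at infinity, but no smallness, symmetry or condition on the divergence. For the plane with a pole they hold for every drift in $L^1$ on the pole and in the Lorentz space $L^{2,1}$ on the plane, and $L^{2,1}$ cannot be replaced by $L^{2,s}$ with $s>1$. One closed formula covers all dimensions, times and positions.
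\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 60J60, 60J35; Secondary 35K08, 60J45

\smallskip\noindent{\bf Keywords and phrases}: Space of varying dimension, singular drift, Kato class, global heat kernel estimates, invariant density, renewal density

\section{Introduction}

Chen and Lou \cite{CL} constructed Brownian motion with varying dimension (BMVD) by collapsing a disc in the plane to a point and attaching a half line there. They estimated its heat kernel for small and for large times. Lou \cite{Lou} showed that the small time estimates survive the addition of a drift. This paper determines the behavior of the drifted process at all times, for a much larger class of drifts and state spaces.

Fix $N\ge1$ and, for $1\le i\le N$, a dimension $d_i\ge1$ and a weight $p_i>0$. If $d_i\ge2$, fix $\eps_i>0$ and let $D_i=\{x\in\IR^{d_i}:|x|>\eps_i\}$. If $d_i=1$, let $\eps_i=0$ and $D_i=(0,\infty)$, and call $D_i$ a \emph{pole}. The state space $E$ is the disjoint union of the closures $\overline D_i$, with all boundary points identified to one point $a^*$. The measure $m$ is $p_i\,dx$ on $D_i$ and does not charge $a^*$. We write $\rho$ for the geodesic metric and $|x|_\rho=\rho(x,a^*)$, so that $|x|_\rho=|x|-\eps_i$ on $D_i$. The space in \cite{CL,Lou} has $N=2$ and dimensions $1$ and $2$.

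\begin{dfn}[Drifts]
A drift $b$ is given by an $\IR^{d_i}$-valued Radon measure on each $D_i$ with $d_i\ge2$, and on each pole by the distributional derivative $V'$ of a continuous function $V$ on $[0,\infty)$ with $V(0)=0$. For $d=d_i\ge2$ put
\[
K_b(r)=\sup_{x\in\IR^d}\int_{|x-z|<r}\frac{|b|(dz)}{|x-z|^{d-1}},\qquad
K_b^\infty(R)=\sup_{x\in\IR^d}\int_{|z|>R}\frac{|b|(dz)}{|x-z|^{d-1}}.
\]
We consider two conditions.
\begin{description}
\item[$(\mathrm K)$] $\lim_{r\to0}K_b(r)=0$ whenever $d_i\ge2$, and $\sup_{|x-y|\le1}|V(x)-V(y)|<\infty$ on each pole.
\item[$(\mathrm K_\infty)$] $(\mathrm K)$ holds, $\lim_{R\to\infty}K_b^\infty(R)=0$ whenever $d_i\ge2$, and $V$ is bounded on each pole.
\end{description}
\end{dfn}

Let $L=\frac12\Delta+b\cdot\nabla$. On a pole this means $Lv=\frac12e^{-2V}(e^{2V}v')'$. Let $\mathcal C(D_i)$ be the set of bounded functions in $C^1(\overline D_i)$, with bounded gradient if $d_i\ge2$. Let $\mathcal C$ be the set of continuous functions on $E$ whose restriction to each $D_i$ lies in $\mathcal C(D_i)$. The flux of $v\in\mathcal C$ at $a^*$ is
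\[
\mathcal N(v)=\frac12\sum_ip_i\int_{\partial D_i}\partial_rv\,d\sigma,
\]
where $\partial_r$ is the radial derivative and $\sigma$ is surface measure (a unit mass for a pole).

\begin{dfn}[BMVD with drift]\label{D:proc}
A Feller process on $E$ with resolvent $(G_\lambda)$ is a BMVD with drift $b$ if, for all large $\lambda$ and all $\phi\in C_b(E)$, the function $v=G_\lambda\phi$ satisfies
\begin{equation}\label{e:res}
v\in\mathcal C,\qquad(\lambda-L)v=\phi\ \text{ in distributions on each }D_i,\qquad\mathcal N(v)=0.
\end{equation}
\end{dfn}

This is the description of the generator in \cite[Theorem 2.3]{CL} and \cite[Theorem 2.2]{Lou}. We use it as the definition because, for our drifts, the term $\int(b\cdot\nabla f)g\,dm$ need not make sense on the domain of the Dirichlet form.

In $\IR^d$, short-time Gaussian bounds for Kato class drifts are due to Zhang \cite{Z}. Measure-valued drifts were introduced by Bass and Chen \cite{BC}, and their heat kernels, including Dirichlet kernels, were estimated in \cite{KS,CKP}. The perturbation series used there gives global bounds only for small drifts. Other routes to global bounds impose conditions on $\dv b$; see \cite{Os,KiS}.

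On spaces with varying dimension, the main theorem of \cite{Lou} treats $t\le T$, a drift in $L^{s_1}$ with $s_1>1$ on the pole, and a drift $(\beta,\beta)$ on the plane, where $\beta$ is a scalar function in $L^{s_2}$ with $s_2>2$. Ooi \cite{Ooi} obtained small and large time estimates for two pieces of any dimensions, without drift. Li and Lou \cite{LL} obtained short-time estimates for a different, symmetric model on $\IR^3\cup\IR_+$. The related large time theory for manifolds with ends \cite{GS2,GIS} concerns symmetric operators. We know of no earlier large time estimate for non-symmetric BMVD with drift.

To state our result, let $h_i(r)=r$ for a pole and $h_i(r)=\int_0^r(1+s/\eps_i)^{1-d_i}ds$ otherwise. For $x\in D_i$ put
\[
\Psi_t(x)=\frac{h_i(|x|_\rho)}{h_i(|x|_\rho+\sqrt t)},\qquad
\kappa_t(x)=1-\Psi_t(x),\qquad
W(t)=\Big(\sum_{j=1}^N\frac1{h_j(\sqrt t)}\Big)^{-1},
\]
and let $\kappa_t(a^*)=1$. When $x,y$ lie in the same $D_i$, set
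\[
\bq_\alpha(t,x,y)=\Psi_t(x)\Psi_t(y)\,t^{-d_i/2}e^{-\alpha|x-y|^2/t},
\]
and let $\bq_\alpha=0$ otherwise. Our canonical form is
\begin{equation}\label{e:canon}
\bp_\alpha(t,x,y)=\bq_\alpha(t,x,y)+e^{-\alpha(|x|_\rho^2+|y|_\rho^2)/t}\,\frac{\partial}{\partial t}\Big[W(t)\kappa_t(x)\kappa_t(y)\Big].
\end{equation}
For $t\le T$ one may replace $\Psi_t(x)$ by $1\wedge(|x|_\rho/\sqrt t)$ and the time derivative by $t^{-1/2}$, at the cost of changing constants (see Section \ref{S:2}). This gives the form of the bounds in \cite{Lou}.

\begin{thm}\label{T:main}
Suppose $b$ satisfies $(\mathrm K)$. Then BMVD with drift $b$ exists and is unique in law. It is a conservative diffusion with a transition density $p^b$ with respect to $m$.
\begin{description}
\item[\rm(i)] For each $T<\infty$ there are $C,\alpha_1,\alpha_2>0$ such that
\begin{equation}\label{e:main}
C^{-1}\bp_{\alpha_2}(t,x,y)\le p^b(t,x,y)\le C\,\bp_{\alpha_1}(t,x,y)
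\end{equation}
for all $t\in(0,T]$ and $x,y\in E$.
\item[\rm(ii)] If $b$ satisfies $(\mathrm K_\infty)$, then \eqref{e:main} holds for all $t>0$ and $x,y\in E$, with constants independent of $t$.
\end{description}
\end{thm}

By H\"older's inequality, every vector field in $L^s(D_i)$ with $s>d_i$ satisfies $(\mathrm K)$. So part (i) contains the main theorem of \cite{Lou}. Part (ii) is the principal new result.

\begin{cor}\label{C:cor}
Under $(\mathrm K_\infty)$ there are $C,c\ge1$ such that
\[
C^{-1}p^0(t/c,x,y)\le p^b(t,x,y)\le Cp^0(ct,x,y),\qquad t>0,\ x,y\in E,
\]
where $p^0$ is the heat kernel of BMVD without drift. In particular, the Green functions $\int_0^\infty p^b\,dt$ and $\int_0^\infty p^0\,dt$ are comparable. This applies to every vector field that lies in $L^1$ on the poles and in the Lorentz space $L^{d_i,1}(D_i)$ when $d_i\ge2$.
\end{cor}

Thus, on the plane with a pole, the large time estimates of \cite[Theorem 1.4]{CL} hold unchanged for these drifts, however large their norms are. In Section \ref{S:6} we show that $L^{d_i,1}$ is optimal in the Lorentz scale, and that for drifts carried by the poles our conditions are necessary.

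We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. For an expression $\Lambda_\alpha$ containing a Gaussian constant $\alpha$, we write $f\approx\Lambda_\alpha$ if $\Lambda_{\alpha_2}\lesssim f\lesssim\Lambda_{\alpha_1}$ for some $\alpha_1,\alpha_2>0$. The time range $I$ is $(0,T]$ under $(\mathrm K)$ and $(0,\infty)$ under $(\mathrm K_\infty)$. Constants may depend on $E$, $m$, $I$ and the bounds in the relevant condition, but not otherwise on $b$. Finally, $g_\alpha(t,x)=t^{-d/2}e^{-\alpha|x|^2/t}$ on $\IR^d$.

Section \ref{S:2} collects the results we quote, states the estimate for the process killed at $a^*$, and proves it for a pole. Section \ref{S:3} proves it for $d_i\ge2$ and small times by Duhamel's formula. Section \ref{S:4} treats large times by constructing an invariant density bounded above and below, which puts $L$ in divergence form. In Section \ref{S:5} we glue the pieces by a renewal argument. This replaces the radial projection of \cite{CL}, which is not available for a general drift.

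\section{Preliminaries: The Killed Process and Its Resolvent Kernel}\label{S:2}

When working on one piece we drop the index $i$. The function $h$ is increasing and concave, and
\begin{equation}\label{e:h}
h(\lambda r)\le\lambda h(r),\qquad h'(\lambda r)\ge\lambda^{1-d}h'(r)\qquad(\lambda\ge1).
\end{equation}
Hence $\Psi_t(x)\asymp1\wedge\big(h(|x|_\rho)/h(\sqrt t)\big)$. For $t\le T$ this is comparable to $\psi_t(x):=1\wedge(|x|_\rho/\sqrt t)$. With $r=|x|_\rho$, and a dot denoting $\partial_t$,
\begin{equation}\label{e:der}
\dot\kappa_t(x)=\frac{h(r)h'(r+\sqrt t)}{2\sqrt t\,h(r+\sqrt t)^2},\qquad
W'=W^2\nu_0,\qquad\nu_0(t):=\sum_i\frac{h_i'(\sqrt t)}{2\sqrt t\,h_i(\sqrt t)^2}.
\end{equation}
Therefore $\Psi_t,\dot\kappa_t,\kappa_t,W,W'$ and $\nu_0$ change by at most a constant factor when $t$ does. Also $W$ increases and $W(t)/\sqrt t$ does not increase.

For $t\le T$ we have $W\asymp t^{1/2}$, $W'\asymp t^{-1/2}$, $\dot\kappa_t\le1/t$ and $(1+r/\sqrt t)^{-d}\lesssim\kappa_t\le1$. Powers of $1+r/\sqrt t$ can be absorbed into Gaussian factors. This justifies the short-time form of \eqref{e:canon} given above.

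We use the following known results.

\begin{thm}\label{T:known}
\begin{description}
\item[\rm(a)] {\rm(\cite{GyS}; see also \cite{GS1})} For $d\ge2$, the Dirichlet heat kernel $q^0$ of $\frac12\Delta$ in $D$ satisfies $q^0\approx\bq_\alpha$ for all $t>0$.
\item[\rm(b)] {\rm(\cite{St,HS})} Let $\mu$ be a Radon measure on $[0,\infty)$ with a density that is continuous and positive on $(0,\infty)$. Suppose that for each $\ell$, volume doubling and the Poincar\'e inequality hold on intervals of length at most $\ell$. Then the heat kernel $p^\mu$ of the form $\frac12\int(f')^2d\mu$ on $L^2(\mu)$ is jointly continuous, and for $t\le T$
\[
p^\mu(t,x,y)\approx\big(\mu(B(x,\sqrt t))\,\mu(B(y,\sqrt t))\big)^{-1/2}e^{-\alpha|x-y|^2/t}.
\]
If the doubling and Poincar\'e constants do not depend on $\ell$, this holds for all $t>0$.
\item[\rm(c)] {\rm(\cite{Ar,Os,St,LS})} Let $w$ be a smooth function and $A$ a smooth, possibly non-symmetric, matrix field on $\IR^d$, with $\Lambda^{-1}\le w\le\Lambda$, $|A|\le\Lambda$ and $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$. Then non-negative local solutions of $\partial_tv=\frac1{2w}\dv(A\nabla v)$ satisfy the scale-invariant parabolic Harnack inequality. The fundamental solution is at most $Cg_\alpha(t,x-y)$ for all $t>0$. All constants depend only on $d$ and $\Lambda$.
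\end{description}
\end{thm}

Sections \ref{S:2}--\ref{S:4} are devoted to the next proposition.

\begin{prop}\label{P:killed}
Assume $(\mathrm K)$ and let $D=D_i$. There is a continuous function $\theta$ on $(0,\infty)\times\overline D\times\overline D$ such that $q(t,x,y)=|x|_\rho|y|_\rho\,\theta(t,x,y)$ is the Lebesgue density of a sub-Markov semigroup $Q_t$ on $D$, with the following properties.
\begin{description}
\item[\rm(i)] $q\approx\bq_\alpha$ for $t\in I$.
\item[\rm(ii)] $1-Q_t1(x)=\int_0^tf_x(s)\,ds$, where $f_x(t):=\frac12|x|_\rho\int_{\partial D}\theta(t,x,\eta)\,\sigma(d\eta)$.
\item[\rm(iii)] For large $\lambda$ and $\phi\in C_b(\overline D)$, the function $R_\lambda\phi:=\int_0^\infty e^{-\lambda t}Q_t\phi\,dt$ is the unique $v\in\mathcal C(D)$ with $(\lambda-L)v=\phi$ and $v|_{\partial D}=0$.
\end{description}
\end{prop}

\begin{proof}[Proof when $D$ is a pole]
Let $w=e^{2V}$, $H(x)=\int_0^xw^{-1}$ and $\mu=H^2w\,dx$. By $(\mathrm K)$, $H(x)\asymp x$ on bounded intervals and $H(x+1)\lesssim H(x)$ for $x\ge1$. So on any interval of length at most $\ell$, the density $H^2w$ is comparable to a constant multiple of $x^2$. The comparison constants depend on $\ell$ under $(\mathrm K)$, and they do not if $V$ is bounded. The weight $x^2$ satisfies doubling and the Poincar\'e inequality on all intervals, so Theorem \ref{T:known}(b) applies.

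The point $0$ has zero capacity for the form of $\mu$. Multiplication by $H$ therefore carries this form to that of the diffusion generated by $L$ and killed at $0$. The kernel of the latter is
\[
q(t,x,y)=H(x)\,p^\mu(t,x,y)\,H(y)w(y).
\]
Since $H(x)/x\to1$ at $0$, the function $\theta$ is continuous. For $t\in I$ we have $\mu(B(x,\sqrt t))\asymp\sqrt t\,w(x)H(x+\sqrt t)^2$ and $H(x)/H(x+\sqrt t)\asymp\Psi_t(x)$. Thus $q\approx(w(y)/w(x))^{1/2}\bq_\alpha$. The extra factor is bounded above and below if $V$ is bounded. In general its logarithm is $O(1+|x-y|)$, which is absorbed by the Gaussian factor for $t\le T$. This proves (i).

Let $\chi$ solve $L\chi=\lambda\chi$ with $\chi(0)=0$ and $\chi'(0)=1$. It is increasing, and $w(x)\chi'(x)\ge2\lambda\chi(1)\int_{x-1}^xw$ for $x\ge2$. Hence $\chi$ is unbounded, which gives uniqueness in (iii). Let $\varphi$ be the bounded solution with $\varphi(0)=1$. The classical formula for the resolvent kernel is
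\[
\int_0^\infty e^{-\lambda t}q(t,x,y)\,dt=2\chi(x\wedge y)\varphi(x\vee y)w(y).
\]
It gives (iii), and by uniqueness $\varphi=1-\lambda R_\lambda1$. Divide the formula by $2y$ and let $y\to0$. Dominated convergence applies by (i) and the semigroup property. We get $\int_0^\infty e^{-\lambda t}f_x(t)\,dt=\varphi(x)$, which is the Laplace transform of (ii).
\end{proof}

From here to the end of Section \ref{S:4} we assume $d\ge2$. Two points $x,y$ outside a ball can be joined outside it by a curve of length at most $2|x-y|$. This allows the usual chain argument.

\begin{lem}\label{L:chain}
Let $q\ge0$ satisfy the Chapman--Kolmogorov equation on $D$. Suppose that $q(s,x,y)\gtrsim\Psi_s(x)\Psi_s(y)s^{-d/2}$ whenever $s\le t_0$ and $|x-y|\le5\sqrt s$. Then $q\gtrsim\bq_\alpha$ on $(0,T]$ for some $\alpha$. If $t_0=\infty$, this holds for all $t>0$.
\end{lem}

\begin{proof}
Let $n=\lceil\max\{1,|x-y|^2/t,t/t_0\}\rceil$ and $s=t/n$. Choose $x=z_0,\dots,z_n=y$ in $\overline D$ with $|z_k-z_{k-1}|\le2\sqrt s$. Let $B_k$ be the ball with center $z_k+\sqrt s\,z_k/|z_k|$ and radius $\sqrt s/2$. On $B_k$ we have $\Psi_s\ge1/3$. Points of consecutive sets in the list $\{x\},B_1,\dots,B_{n-1},\{y\}$ are within distance $5\sqrt s$. Integrating over these balls gives
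\[
q(t,x,y)\ge c^n\Psi_s(x)\Psi_s(y)s^{-d/2}\ge c^n\Psi_t(x)\Psi_t(y)t^{-d/2}.\qedhere
\]
\end{proof}

\section{Gradient Estimates and Small Time Heat Kernel Estimates}\label{S:3}

This section follows the method of \cite{Z,KS,CKP}. We include the proof because we need both uniform constants and convergence up to the boundary.

Apply the interior gradient estimate for the heat equation to $q^0(\cdot,\cdot,y)$ in the parabolic cylinder of radius $\frac12(|x|_\rho\wedge\sqrt t)$ at $(t,x)$. By Theorem \ref{T:known}(a), we can fix $\alpha>0$ such that for all $t>0$
\begin{equation}\label{e:grad}
q^0\lesssim\bq_\alpha,\qquad|\nabla_xq^0(t,x,y)|\lesssim h(\sqrt t)^{-1}\Psi_t(y)\,g_{2\alpha}(t,x-y).
\end{equation}
We have $|b|(B(x,r))\le r^{d-1}K_b(r)$ and $\int_0^ts^{-1/2}g_{\alpha/4}(s,z)\,ds\lesssim|z|^{1-d}e^{-\alpha|z|^2/(8t)}$. Covering $\IR^d$ by balls of radius $\sqrt t$ therefore gives
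\begin{equation}\label{e:omega}
\omega(t):=\sup_x\int_0^t\!\!\int s^{-1/2}g_{\alpha/4}(s,x-z)\,|b|(dz)\,ds\lesssim K_b(\sqrt t).
\end{equation}

The next estimate is a version of the inequalities in \cite{Z,CKP,BS}.

\begin{lem}\label{L:3P}
For $0<s<t\le1$ and $x,y,z\in D$,
\[
\frac{\bq_\alpha(t-s,x,z)\,|\nabla_zq^0(s,z,y)|}{\bq_\alpha(t,x,y)}\lesssim
\begin{cases}s^{-1/2}g_{\alpha/4}(s,z-y),&s\le t/2,\\(t-s)^{-1/2}g_{\alpha/4}(t-s,x-z),&s>t/2.\end{cases}
\]
\end{lem}

\begin{proof}
We may replace $\Psi$ by $\psi$ and $h(\sqrt s)$ by $\sqrt s$. With $\xi=z-\frac{sx+(t-s)y}t$,
\[
\frac{|x-z|^2}{t-s}+\frac{|z-y|^2}s=\frac{|x-y|^2}t+\frac{t|\xi|^2}{s(t-s)}.
\]
Let $s\le t/2$. By \eqref{e:grad} and this identity, a factor $e^{-\alpha|z-y|^2/s}$ is left over. Since $\psi_t(z)\le\psi_t(y)+|z-y|/\sqrt t$ and $\psi_s\le1\wedge\sqrt{t/s}\,\psi_t$,
\[
\psi_{t-s}(x)\psi_{t-s}(z)\psi_s(y)\le2\psi_t(x)\psi_t(y)\big(1+|z-y|/\sqrt s\big).
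\]
This gives the first bound.

Let $s>t/2$. From $z-x=\frac ts\xi-\frac{t-s}s(z-y)$ we get
\[
\frac{|x-z|^2}{t-s}\le\frac{4t|\xi|^2}{s(t-s)}+\frac{2|z-y|^2}s.
\]
So a factor $e^{-\alpha|x-z|^2/(4(t-s))}$ is left over. Now use $\psi_{t-s}(x)\le\sqrt{t/(t-s)}\,\psi_t(x)$, $\psi_{t-s}(z)\le1$ and $\psi_s(y)\le2\psi_t(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:killed} for $d\ge2$ and $I={(0,T]}$]
\emph{Step 1: smooth drifts.} Put $k_0=q^0$ and
\[
k_j(t,x,y)=\int_0^t\!\!\int_Dk_{j-1}(t-s,x,z)\,\nabla_zq^0(s,z,y)\cdot b(dz)\,ds.
\]
For any drift satisfying $(\mathrm K)$, Lemma \ref{L:3P} gives
\begin{equation}\label{e:kj}
|k_j(t,x,y)|\le C(C\omega(t))^j\,\bq_\alpha(t,x,y),\qquad t\le1.
\end{equation}
Let $b\in C_c^\infty(D;\IR^d)$, and let $q^b$ be the Dirichlet heat kernel of $L$. By Duhamel's formula, $q^b=\sum_jk_j$ on some interval $(0,t_0]$, and there $|q^b-q^0|\lesssim\omega(t)\bq_\alpha$. By \eqref{e:omega} we can choose $t_0$, depending only on the bound for $K_b$, so that the hypothesis of Lemma \ref{L:chain} holds. This gives the lower bound on $(0,T]$. Also $q^b(t,x,y)\le Cq^0(ct,x,y)$ for $t\le t_0$, and the Chapman--Kolmogorov equation extends this to $t\le T$. So (i) holds for smooth $b$. Property (ii) follows by integrating the forward equation over $D$, and (iii) is classical.

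\emph{Step 2: passage to the limit.} For general $b$, let $b_n\in C_c^\infty(D;\IR^d)$ be the restriction of $b$ to $\{2/n<|z|_\rho<n\}$, mollified at scale $1/n$. Then $b_n\to b$ vaguely in $D$, and
\begin{equation}\label{e:unif}
K_{b_n}\le K_b,\qquad K^\infty_{b_n}(R+1)\le K_b^\infty(R).
\end{equation}
In particular, unit balls have uniformly bounded $|b_n|$-mass. Consequently
\begin{equation}\label{e:vague}
\int F_n\cdot db_n\to\int F\cdot db
\end{equation}
whenever the $F_n$ are continuous on $\overline D$, vanish on $\partial D$, have a common Gaussian bound, and converge locally uniformly to $F$.

We claim that $k_j/(|x|_\rho|y|_\rho)$ extends continuously to $(0,1]\times\overline D^2$, and that the version built from $b_n$ converges locally uniformly to the version built from $b$. For $j=0$ this holds because $q^0$ is smooth up to the boundary and vanishes there. For the induction step, Lemma \ref{L:3P} shows that the times $s<\delta$ and $s>t-\delta$ contribute $O(t^{-1-d/2}K_b(\sqrt\delta))$, uniformly in $n$, $x$ and $y$. For the remaining times, apply \eqref{e:vague} along any convergent sequence of points $(t_n,x_n,y_n)$. The integrand vanishes on $\partial D$ because it contains the factor $|z|_\rho$. This proves the claim.

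By \eqref{e:kj}, $q^{b_n}/(|x|_\rho|y|_\rho)$ converges locally uniformly on $(0,t_0]\times\overline D^2$. By the Chapman--Kolmogorov equation and Step 1, it converges locally uniformly for all $t>0$. Call the limit $\theta$. The semigroup property, sub-Markovianity, (i) and (ii) pass to the limit by dominated convergence.

\emph{Step 3: the resolvent.} Let $R^0_\lambda$ be the resolvent of $q^0$, and put $T_bv=R^0_\lambda(b\cdot\nabla v)$. By \eqref{e:grad} and \eqref{e:omega}, $T_b$ maps $C_b^1(\overline D)$ into itself with norm at most $CK_b(\sqrt\delta)+C_\delta/\lambda$, for every $\delta\in(0,1)$. For large $\lambda$ this is at most $1/2$, and the same holds for all $T_{b_n}$.

A bounded solution of $\frac12\Delta v=\lambda v$ that vanishes on $\partial D$ is zero. So the problem in (iii) is equivalent to $v=R^0_\lambda\phi+T_bv$, and its unique solution is $\sum_jT_b^jR^0_\lambda\phi$. Truncate the time integral to $[\delta,1/\delta]$ and use \eqref{e:vague} as in Step 2. By induction on $j$, $T_{b_n}^jR_\lambda^0\phi\to T_b^jR_\lambda^0\phi$ boundedly and in $C^1_{\rm loc}(\overline D)$. Hence the solution is the limit of the solutions for $b_n$, and that limit is $R_\lambda\phi$ by Step 2.
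\end{proof}

\section{Invariant Density and Large Time Heat Kernel Estimates}\label{S:4}

Assume $(\mathrm K_\infty)$. It remains to prove Proposition \ref{P:killed}(i) for all $t>0$. By \eqref{e:unif} and Step 2 above, we may assume $b\in C_c^\infty(D;\IR^d)$, provided the constants depend only on the bounds for $K_b$ and $K_b^\infty$. Extend $b$ by zero to $\IR^d$ and put $\|b\|_*=\sup_x\int|x-z|^{1-d}|b(z)|\,dz$. A covering argument gives $\|b\|_*\lesssim1$.

Writing an operator in divergence form by means of an invariant density and a skew matrix is an idea from homogenization \cite{AL}; compare also \cite{Os}. The point of the next proposition is that $(\mathrm K_\infty)$ makes both objects bounded, without any smallness.

\begin{prop}\label{P:div}
There are a smooth function $w\asymp1$ and a smooth matrix field $A$ on $\IR^d$, with $|A|\lesssim1$ and with symmetric part $w\,\mathrm{Id}$, such that $L=\frac1{2w}\dv(A\nabla\,\cdot\,)$.
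\end{prop}

\begin{proof}
\emph{Step 1: an identity.} Let $\Gamma$ be the fundamental solution of $\Delta$, so that $|\nabla\Gamma(x)|=c_d|x|^{1-d}$. Suppose $w>0$ is smooth, put $Z=\Gamma*(bw)$, and suppose that $w-2\dv Z$ is constant. Set
\[
A_{jk}=w\delta_{jk}+2(\partial_jZ_k-\partial_kZ_j).
\]
Then $\sum_j\partial_jA_{jk}=\partial_kw+2\Delta Z_k-2\partial_k\dv Z=2b_kw$. Hence
\begin{equation}\label{e:id}
\dv(A\nabla v)=2wLv,\qquad\dv(A^{\mathsf T}\nabla v)=2L^*(wv),\qquad|A|\lesssim(1+\|b\|_*)\|w\|_\infty,
\end{equation}
where $L^*v=\frac12\Delta v-\dv(bv)$.

\emph{Step 2: existence.} Take the Green function $G_n(x_n,\cdot)$ of $L$ in $B(0,n)$, with $|x_n|=n-1$, and normalize it to equal $1$ at the origin. By local elliptic estimates, a subsequence converges to a smooth $w>0$ with $L^*w=0$ on $\IR^d$ and $w(0)=1$. Since $b$ has compact support, $\dv Z$ is bounded and has bounded gradient. The function $w-2\dv Z$ is harmonic and bounded below, hence constant. So Step 1 applies, and it remains to show that $w\asymp1$.

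\emph{Step 3: Harnack inequality for $w$.} Call a ball $B$ \emph{good} if $\|b\mathbf 1_B\|_*\le1/(8c_d)$. For a good ball, take a smooth cutoff $0\le\chi\le1$ supported in $B$ and equal to $1$ on $\frac34B$. The map $v\mapsto2\dv\Gamma*(\chi bv)$ has norm at most $1/4$ on $L^\infty$. So the equation $w_0=1+2\dv\Gamma*(\chi bw_0)$ has a solution with $|w_0-1|\le1/3$, which is smooth by elliptic regularity.

Apply \eqref{e:id} to $\chi b$ and $w_0$. It shows that $w/w_0$ solves a divergence form equation in $\frac34B$ whose ellipticity constants depend only on $d$. By Theorem \ref{T:known}(c), $\sup_{B/2}w\lesssim\inf_{B/2}w$.

By $(\mathrm K_\infty)$ there are $r_0,R_0$ such that all balls of radius $r_0$ are good, and so are all balls $B(x,|x|/2)$ with $|x|\ge R_0$. Therefore $w\asymp1$ on $\{|x|\le R_0\}$. Spheres are connected for $d\ge2$, so on each sphere $\{|x|=r\}$ with $r\ge R_0$ the function $w$ is comparable to its mean $\bar w(r)$.

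\emph{Step 4: the flux vanishes.} Integrating $L^*w=0$ over $B(0,r)$ gives
\[
\int_{|x|=r}\partial_rw\,d\sigma=2\int_{|x|=r}w\,b\cdot\frac xr\,d\sigma.
\]
By Step 3, $|(\log\bar w)'(r)|\lesssim r^{1-d}\int_{|x|=r}|b|\,d\sigma$ for $r\ge R_0$. The integral of the right side over $r$ is at most $\|b\|_*$. Hence $\bar w\asymp1$ on $[R_0,\infty)$, and so $w\asymp1$.
\end{proof}

Let $Y$ be the diffusion on $\IR^d$ generated by $L$. Its dual $\widehat Y$ with respect to $w\,dx$ is generated by $\widehat L=\frac1{2w}\dv(A^{\mathsf T}\nabla\,\cdot\,)$. Both have bounded smooth drifts, and Theorem \ref{T:known}(c) applies to both. Their kernels killed at the exit time $\zeta$ from $D$ satisfy
\[
w(x)q(t,x,y)=w(y)\widehat q(t,y,x).
\]
So $\widehat q$ also obeys the short-time bounds of Section \ref{S:3}. We use nothing else about $Y$, so \emph{every statement below also holds for $\widehat Y$}.

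The next proof uses the capacity argument of \cite{LSW}.

\begin{lem}\label{L:H}
There is a function $H$ with $H(x)\asymp h(|x|_\rho)$ on $D$ such that $H(Y_{t\wedge\zeta})$ is a martingale. In particular $Q_tH=H$.
\end{lem}

\begin{proof}
For large $R$, let $v$ solve $Lv=0$ in $\{0<|x|_\rho<R\}$, with $v=0$ on the inner and $v=1$ on the outer boundary. Put $J=\int A\nabla v\cdot\nabla v$. Then $\int A\nabla v\cdot\nabla\phi=J$ for every Lipschitz $\phi$ with the same boundary values. Taking $\phi=(v\wedge\vartheta)/\vartheta$ gives
\begin{equation}\label{e:lev}
\int_{\{v\le\vartheta\}}|\nabla v|^2\asymp\vartheta J,\qquad0<\vartheta\le1.
\end{equation}
Let $1\le\ell\le R/2$. Among functions equal to $0$ on $\partial D$ and to $1$ on $\{|x|_\rho\ge\ell\}$, the Dirichlet integral is minimized by $\phi_\ell=1\wedge(h(|x|_\rho)/h(\ell))$. The minimum is $\sigma(\partial D)/h(\ell)$.

Let $m_\ell$ and $M_\ell$ be the minimum and maximum of $v$ on $\{|x|_\rho=\ell\}$. By the maximum principle, $v\ge m_\ell$ outside this sphere and $v\le M_\ell$ inside it. Comparing $(v\wedge m_\ell)/m_\ell$ with $\phi_\ell$ and using \eqref{e:lev}, we get $1/h(\ell)\lesssim J/m_\ell$. On the other hand,
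\[
J=\int A\nabla v\cdot\nabla\phi_\ell\lesssim(M_\ell J)^{1/2}h(\ell)^{-1/2}.
\]
Thus $m_\ell\lesssim Jh(\ell)\lesssim M_\ell$. Harnack's inequality gives $M_\ell\lesssim m_\ell$.

As $R\to\infty$, a subsequence of $v/J$ converges to an $L$-harmonic function $H$ that vanishes on $\partial D$. It is comparable to $h(|x|_\rho)$ for $|x|_\rho\ge1$, and $H\lesssim1$ for $|x|_\rho\le1$. Since $H$ grows at most linearly, $H(Y_{t\wedge\zeta})$ is a martingale. Finally, $H=Q_1H$ and the short-time bounds give $H(x)\asymp|x|_\rho$ for $|x|_\rho\le1$.
\end{proof}

We now factor $q$ through survival probabilities, in the spirit of \cite{GS1,BGR}.

\begin{proof}[Proof of Proposition \ref{P:killed}(i) for $d\ge2$ and $I=(0,\infty)$]
\emph{Step 1: survival.} Let $S_t=Q_t1$, $\delta\in(0,1)$ and $t\ge\eps^2/\delta^2$. Split according to whether $|Y_t|_\rho\ge\delta\sqrt t$. In that event use $Q_tH=H$. Otherwise $|Y_t|\le2\delta\sqrt t$, and we use the Markov property at time $t/2$ with the Gaussian upper bound. This gives
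\[
S_t(x)\le\frac{Ch(|x|_\rho)}{\delta h(\sqrt t)}+C\delta^dS_{t/2}(x).
\]
Multiply by $h(\sqrt t)\le\sqrt2\,h(\sqrt{t/2})$ and fix $\delta$ with $\sqrt2\,C\delta^d\le1/2$. Induction over dyadic time intervals, starting from the short-time bound, yields $S_t(x)\lesssim\Psi_t(x)$ for all $t>0$.

\emph{Step 2: upper bound.} Let $t\ge\eps^2$. Split $t$ into three equal parts and bound the middle kernel by $Ct^{-d/2}$. Step 1 for $Y$ and $\widehat Y$ gives $q(t,x,y)\lesssim\Psi_t(x)\Psi_t(y)t^{-d/2}$. This suffices if $|x-y|\le10\sqrt t$. If $|x|_\rho,|y|_\rho\ge\sqrt t$, the Gaussian bound on $\IR^d$ suffices.

In the remaining case we may assume, by duality, that $|x|_\rho<\sqrt t$ and $|x-y|>10\sqrt t$. Then $\Psi_t(y)\asymp1$. Let $\tau$ be the exit time from $B(0,3\sqrt t)$. Optional stopping gives $\IP_x(\tau<\zeta)\lesssim H(x)/h(\sqrt t)\lesssim\Psi_t(x)$. Since $|Y_\tau-y|\ge|x-y|/2\geq\sqrt t$,
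\[
q(t,x,y)=\IE_x\big[q(t-\tau,Y_\tau,y);\tau<t\wedge\zeta\big]\lesssim\Psi_t(x)\,g_c(t,x-y).
\]

\emph{Step 3: mass away from the boundary.} Let $t\ge\eps^2$ and $h_*=h(|x|_\rho+\sqrt t)$. By \eqref{e:h}, $H(z)\lesssim h_*(1+|z-x|/\sqrt t)$. Step 2 then gives $q(t,x,z)H(z)\lesssim H(x)g_c(t,x-z)$. Put
\[
\Omega_t(x)=\{z\in D:\ |z|_\rho\ge\delta\sqrt t,\ |z-x|\le\sqrt t/\delta\}.
\]
The shell $\{0<|z|_\rho<\delta\sqrt t\}$ has volume $O(\delta t^{d/2})$. So for a small fixed $\delta$, the set $\Omega_t(x)$ carries at least half of the integral $\int q(t,x,z)H(z)\,dz=H(x)$. Since $H\lesssim h_*$ on this set,
\begin{equation}\label{e:mass}
\int_{\Omega_t(x)}q(t,x,z)\,dz\gtrsim\Psi_t(x).
\end{equation}

\emph{Step 4: lower bound.} Let $t\ge\eps^2$ and $|x-y|\le5\sqrt{3t}$. By \eqref{e:mass}, some $z\in\Omega_t(x)$ satisfies $q(t,x,z)\gtrsim\Psi_t(x)t^{-d/2}$. Every $z'\in\Omega_t(y)$ is joined to $z$ by a curve of length $O(\sqrt t)$ in $\{|\cdot|_\rho\ge\delta\sqrt t\}$. The function $q(\cdot,x,\cdot)/w$ solves $\partial_tv=\widehat Lv$ in $D$. A bounded number of applications of the parabolic Harnack inequality therefore gives $q(2t,x,z')\gtrsim\Psi_t(x)t^{-d/2}$. By \eqref{e:mass} for $\widehat Y$,
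\[
q(3t,x,y)\ge\int_{\Omega_t(y)}q(2t,x,z')\,q(t,z',y)\,dz'\gtrsim\Psi_t(x)\Psi_t(y)t^{-d/2}.
\]
Together with the short-time bounds, this verifies the hypothesis of Lemma \ref{L:chain} with $t_0=\infty$.
\end{proof}

\section{Renewal Density and Heat Kernel Estimates on $E$}\label{S:5}

We assemble the process from its excursions away from $a^*$, as in the theory of one-point extensions (see \cite[Chapter 7]{CF}). The objects $q_i,\theta_i,f_x$ come from Proposition \ref{P:killed}. The operators $Q_t$ and $R_\lambda$ act on each piece separately and give the value $0$ at $a^*$. For $y\in D_i$ define
\[
f_y^*(t)=\frac{|y|_\rho}2\int_{\partial D_i}\theta_i(t,\xi,y)\,\sigma(d\xi),\qquad
\bar\nu(t)=\int_Ef_y^*(t)\,m(dy),
\]
and let
\[
\nu(t)=\frac14\sum_ip_i\iint_{\partial D_i\times\partial D_i}\theta_i(t,\xi,\eta)\,\sigma(d\xi)\sigma(d\eta).
\]
For $t<t'$ we have $Q_t1(x)-Q_{t'}1(x)=\int_t^{t'}f_x$. Divide by $|x|_\rho$, let $x$ tend to the boundary, and integrate over the boundary. This gives $\bar\nu(t)-\bar\nu(t')=\int_t^{t'}\nu$.

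\begin{lem}\label{L:f}
For $t\in I$ and $x\ne a^*$ we have $\nu(t)\asymp\nu_0(t)$, $\bar\nu(t)\asymp1/W(t)$, and
\[
f_x(t)\approx\dot\kappa_t(x)e^{-\alpha|x|_\rho^2/t},\qquad\int_0^tf_x\approx\kappa_t(x)e^{-\alpha|x|_\rho^2/t}.
\]
The same estimates hold for $f_x^*$.
\end{lem}

\begin{proof}
As $y$ tends to $\partial D$, $\Psi_t(y)/|y|_\rho\to1/h(\sqrt t)$. For $\xi\in\partial D$ we have
\[
\int_{\partial D}g_\alpha(t,\xi-\eta)\,\sigma(d\eta)\asymp\frac{h'(\sqrt t)}{\sqrt t},\qquad\int_D\Psi_t(y)g_\alpha(t,\xi-y)\,dy\asymp1.
\]
So Proposition \ref{P:killed}(i) gives the estimates for $\nu$ and $\bar\nu$.

Let $r=|x|_\rho$ and let $\xi$ be the boundary point nearest to $x$. Then $|x-\eta|^2\asymp r^2+|\xi-\eta|^2$ for $\eta\in\partial D$, and hence
\[
f_x(t)\approx\Psi_t(x)\frac{h'(\sqrt t)}{\sqrt t\,h(\sqrt t)}\,e^{-\alpha r^2/t}.
\]
By \eqref{e:h} and \eqref{e:der}, the prefactor differs from $\dot\kappa_t(x)$ by at most a constant times $(1+r/\sqrt t)^d$. This proves the estimate for $f_x$, and the upper bound for its integral follows.

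For the lower bound, note that $\dot\kappa_s(x)\asymp s^{-1/2}h'(r)/h(r)$ when $s\le4r^2$. So $\kappa_t(x)\lesssim\int_{t/2}^t\dot\kappa_s(x)\,ds$ if $t\le4r^2$, and $\kappa_t(x)\lesssim\int_{2r^2}^t\dot\kappa_s(x)\,ds$ if $t>4r^2$. On these intervals $r^2/s\le2r^2/t$ and $r^2/s\le1/2$ respectively, which gives the claim. The proof for $f_x^*$ is identical.
\end{proof}

Set
\[
\Phi(\lambda)=\lambda\int_0^\infty e^{-\lambda t}\bar\nu(t)\,dt=\bar\nu(\infty)+\int_0^\infty(1-e^{-\lambda t})\nu(t)\,dt.
\]
This is the Laplace exponent of a possibly killed subordinator. Its potential measure $U$ has Laplace transform $1/\Phi$. We write $U(t)=U([0,t])$.

\begin{prop}\label{P:renew}
The measure $U$ has a density $u$ that is continuous on $(0,\infty)$. For $t\in I$ we have $U(t)\asymp W(t)$ and $u(t)\asymp W'(t)$.
\end{prop}

\begin{proof}
Since $W(s)/\sqrt s$ does not increase, $\bar\nu(s)\lesssim\sqrt{t/s}\,/W(t)$ for $s\le t$. As $\bar\nu$ is non-increasing, it follows that $\Phi(1/t)\asymp1/W(t)$. Every interval of length $t$ has $U$-measure at most $U(t)$, so $U(t)\asymp1/\Phi(1/t)\asymp W(t)$ (see \cite{Be}). In particular $U$ has no atom at $0$.

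Put $j(s)=s\nu(s)$. We use the identity $-(1/\Phi)'=\Phi'/\Phi^2$, a familiar device in renewal theory (compare \cite{CNW}). It shows that $U$ has a density $u$ satisfying
\begin{equation}\label{e:renew}
t\,u(t)=(j*u*u)(t).
\end{equation}
Restricting both factors $u$ to $(0,t/4)$ gives $tu(t)\gtrsim t\nu_0(t)W(t)^2=tW'(t)$. This is the lower bound.

On a bounded time interval, $j(s)\lesssim s^{-1/2}$ and $U(t)\lesssim\sqrt t$. By \eqref{e:renew},
\[
\|u\|_{L^{3/2}(t/2,t)}\le2t^{-1}\|j\|_{L^{3/2}(0,t)}U(t)^2\lesssim t^{1/6}.
\]
Summing over dyadic intervals gives $\|u\|_{L^{3/2}(0,t)}\lesssim t^{1/6}$. Young's inequality for three functions in $L^{3/2}$ now shows that $j*u*u$ is continuous and $O(t^{1/2})$. So $u$ is continuous and $u(t)\lesssim t^{-1/2}$, which is the upper bound for $t\le T$.

Now assume $(\mathrm K_\infty)$. The quantity $M(t)=\sup_{s\le t}u(s)/W'(s)$ is finite by the previous paragraph. Fix $\delta\le1/2$ and split $\int_0^tj(s)(u*u)(t-s)\,ds$ at $s=\delta t$. The part $s\ge\delta t$ is at most $C_\delta\,t\nu_0(t)U(t)^2\lesssim C_\delta\,tW'(t)$. For $s<\delta t$,
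\[
(u*u)(t-s)\le2U(t)\sup_{[t/4,t]}u\lesssim W(t)M(t)W'(t),
\]
while
\[
\int_0^{\delta t}j\le\int_0^{\delta t}\bar\nu\lesssim\frac{\sqrt\delta\,t}{W(t)}.
\]
Hence $M(t)\le C_\delta+C\sqrt\delta\,M(t)$, with $C$ independent of $\delta$. Choosing $\delta$ small shows that $M$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $f_{a^*}=f^*_{a^*}$ be the unit mass at time $0$, and define
\begin{equation}\label{e:dec}
p^b(t,x,y)=\sum_i\mathbf 1_{\{x,y\in D_i\}}\frac{q_i(t,x,y)}{p_i}+(f_x*u*f_y^*)(t).
\end{equation}
Let $P_t\phi(x)=\int p^b(t,x,y)\phi(y)\,m(dy)$.

\emph{Step 1: the estimates.} The first term is controlled by Proposition \ref{P:killed}(i). For the second we use a three-term decomposition, as in \cite{GS2}. In the triple convolution, one of the three times is at least $t/3$. Hence the convolution is at most
\[
\Big(\sup_{[t/3,t]}u\Big)\int_0^tf_x\int_0^tf_y^*+\Big(\sup_{[t/3,t]}f_x\Big)U(t)\int_0^tf^*_y+\Big(\sup_{[t/3,t]}f_y^*\Big)U(t)\int_0^tf_x.
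\]
It is also bounded below by each of these three terms, once the supremum is replaced by an infimum and the other two factors are taken at time $t/3$. By Lemma \ref{L:f} and Proposition \ref{P:renew}, for $t\in I$,
\[
(f_x*u*f_y^*)(t)\approx\big[W'\kappa_t(x)\kappa_t(y)+W\dot\kappa_t(x)\kappa_t(y)+W\kappa_t(x)\dot\kappa_t(y)\big]e^{-\alpha(|x|_\rho^2+|y|_\rho^2)/t}.
\]
This remains true if $x$ or $y$ is $a^*$, where $\kappa=1$ and $\dot\kappa=0$. So \eqref{e:main} holds on $I$.

\emph{Step 2: the resolvent.} Let $\phi\in C_b(E)$ and $F_\phi(t)=\int f_y^*(t)\phi(y)\,m(dy)$. We have $Q_t1(x)/|x|_\rho\lesssim(t\wedge1)^{-1/2}$. So dominated convergence gives
\[
\mathcal N(R_\lambda\phi)=\int_0^\infty e^{-\lambda t}F_\phi(t)\,dt.
\]
Put $\varphi_\lambda=1-\lambda R_\lambda1$. Then $(\lambda-L)\varphi_\lambda=0$, $\varphi_\lambda(a^*)=1$ and $\mathcal N(\varphi_\lambda)=-\Phi(\lambda)<0$. By Proposition \ref{P:killed}(ii), $\varphi_\lambda(x)$ is the Laplace transform of $f_x$.

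By Proposition \ref{P:killed}(iii), the solutions $v\in\mathcal C$ of $(\lambda-L)v=\phi$ are exactly the functions $R_\lambda\phi+c\,\varphi_\lambda$ with $c\in\IR$. Thus for large $\lambda$ the problem \eqref{e:res} has exactly one solution, namely
\[
G_\lambda\phi=R_\lambda\phi+\varphi_\lambda\,\frac{\mathcal N(R_\lambda\phi)}{\Phi(\lambda)}=\int_0^\infty e^{-\lambda t}P_t\phi\,dt.
\]
This proves uniqueness of the process. Uniqueness in \eqref{e:res} also implies $\lambda G_\lambda1=1$ and the resolvent identity.

\emph{Step 3: the process.} The functions $u$ and $F_\phi$ are continuous on $(0,\infty)$ and are $O(t^{-1/2})$ near $0$. So $P_t\phi(a^*)=(u*F_\phi)(t)$ is continuous on $(0,\infty)$ and bounded near $0$. Moreover,
\[
P_t\phi(x)=Q_t\phi(x)+\int_0^tf_x(s)\,P_{t-s}\phi(a^*)\,ds.
\]
As $x\to a^*$ we have $Q_t1(x)\to0$ for each $t>0$, and so $f_x(s)\,ds$ concentrates at $0$ by Proposition \ref{P:killed}(ii). Hence $P_t\phi(x)$ is continuous on $(0,\infty)\times E$. Inverting Laplace transforms in Step 2 gives $P_t1=1$ and $P_tP_s=P_{t+s}$.

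By Step 1, $p^b(t,x,y)\lesssim t^{-\max_id_i/2}e^{-c\rho(x,y)^2/t}$ for $t\le1$. Therefore $P_t$ preserves $C_0(E)$, and for each $\delta>0$
\[
\sup_x\int_{\rho(x,y)>\delta}p^b(t,x,y)\,m(dy)=o(t)\qquad(t\to0).
\]
So $(P_t)$ is a Feller semigroup, and its process has continuous paths by the Dynkin--Kinney criterion. By Step 2 this process satisfies Definition \ref{D:proc}.
\end{proof}

\section{Green Function Estimate and Sharpness}\label{S:6}

\begin{proof}[Proof of Corollary \ref{C:cor}]
By Section \ref{S:2}, $\bp_\alpha(ct,x,y)\asymp\bp_{\alpha/c}(t,x,y)$ for each fixed $c>0$. Applying Theorem \ref{T:main}(ii) to $b$ and to the zero drift gives the comparison of the kernels. Integration in $t$ gives the comparison of the Green functions.

If $b\in L^1$ on a pole, then $V$ is bounded. For $d\ge2$ we have $|x|^{1-d}\in L^{d/(d-1),\infty}$, so $\int_S|x-z|^{1-d}|b(z)|\,dz\lesssim\|b\mathbf 1_S\|_{L^{d,1}}$ for every Borel set $S$. The $L^{d,1}$ norm is absolutely continuous, and $(\mathrm K_\infty)$ follows.
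\end{proof}

To test the hypotheses we use gradient drifts $b=\nabla V$, with $V$ defined on all of $E$. The diffusion with this drift is the one associated with the symmetric form $\frac12\int|\nabla f|^2e^{2V}dm$ on $L^2(e^{2V}m)$. Its density with respect to $m$ satisfies
\begin{equation}\label{e:sym}
e^{2V(x)}p^b(t,x,y)=e^{2V(y)}p^b(t,y,x)\quad\text{a.e.}
\end{equation}

\begin{prop}\label{P:sharp}
Let a kernel $p^b$ satisfy \eqref{e:sym}. If \eqref{e:main} holds for $t=1$, then $|V(x)-V(y)|$ is essentially bounded on $\{\rho(x,y)\le1\}$. If \eqref{e:main} holds for all $t>0$, then $V$ is essentially bounded.
\end{prop}

\begin{proof}
Since $\bp_\alpha$ is symmetric, \eqref{e:main} and \eqref{e:sym} give
\[
e^{2V(y)-2V(x)}\le C^2\,\frac{\bp_{\alpha_1}(t,x,y)}{\bp_{\alpha_2}(t,x,y)}.
\]
For $t=1$ and $\rho(x,y)\le1$, the numerator and denominator are both comparable to $1$. For fixed $x,y$, the quotient tends to $1$ as $t\to\infty$.
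\end{proof}

Thus, for drifts carried by the poles, $(\mathrm K)$ is necessary and sufficient for the short-time bounds, and $(\mathrm K_\infty)$ is necessary and sufficient for the all-time bounds.

Now let $d=d_i\ge2$. Take $V=\log\log|x|$ for large $|x|$ in $D_i$, with $V$ smooth and zero outside a neighborhood of infinity in $D_i$. Then $b=\nabla V$ is smooth and bounded, and it lies in $L^{d,s}$ for every $s>1$. The all-time bounds fail for it. Next take $V=\log\log(1/|x-x_0|)$ near a point $x_0\in D_i$, smooth elsewhere and compactly supported in $D_i$. Again $b\in L^{d,s}$ for every $s>1$, and now even the short-time bounds fail. So $L^{d,1}$ is optimal in the Lorentz scale. In particular, the condition $s_2>2$ of \cite{Lou} can be relaxed to $L^{2,1}$ but not to $L^2$. We do not claim that the Kato conditions are necessary when $d_i\ge2$, since they ignore cancellation in $b$.

\end{document}
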